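\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\XB}{\mathcal{X}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\xx}{\bm{x}}
\newcommand{\ee}{\bm{e}}
\newcommand{\ww}{\bm{w}}
\newcommand{\udf}{\bm{\varphi_u}}
\newcommand{\ldf}{\bm{\varphi_l}}
\newcommand{\emb}{\stackrel{\XB}{\hookrightarrow}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Sharp Lorentz embeddings]{Sharp Lorentz embeddings induced by almost greedy bases in superreflexive Banach spaces}
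\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B15, 46B20, 41A65, 42A50}
\keywords{almost greedy basis, Lorentz space, superreflexive space, Hilbert transform, martingale cotype}

\begin{abstract}
Ansorena, Bello and Wojtaszczyk proved that an almost greedy basis squeezes a superreflexive space $\XX$ between two Lorentz sequence spaces whose second indices lie in $(1,\infty)$. We find the optimal indices. If the greedy reflections of the basis are bounded by $\kappa$ and the Hilbert transform has norm $\hbar$ on $L_p(\XX)$, then the indices $r'$ and $r$ are admissible whenever $\cot(\pi/2r)>\kappa\hbar$. This threshold is exact for all values of $\kappa$ and $\hbar$. Linear growth of the optimal $r$ with $\kappa$ in $L_p(\XX)$ characterizes UMD spaces. If $\XX$ and $\XX^*$ merely have martingale cotypes $s$ and $t$, the optimal order of $r$ is $\kappa^{st/(s+t)}$.
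\end{abstract}

\maketitle

\section{Introduction}\noindent
Let $\XX$ be a nonzero Banach space over $\FF=\RR$ or $\mathbb{C}$. We call $\XB=(\xx_n)_n$ a \emph{basis} of $\XX$ if it is norm-bounded, has dense linear span, and has a norm-bounded biorthogonal sequence $\XB^*=(\xx_n^*)_n$. A finite set $A$ of indices determines a projection and a reflection,
\[
S_A(f)=\sum_{n\in A}\xx_n^*(f)\,\xx_n,\qquad T_A=2S_A-\Id.
\]
The set $A$ is a \emph{greedy set} of $f$ if $|\xx_n^*(f)|\ge|\xx_k^*(f)|$ for $n\in A$ and $k\notin A$. The basis is \emph{quasi-greedy} if its \emph{greedy reflection constant}
\[
\kappa[\XB]=\sup\{\|T_A(f)\| : \|f\|\le1,\ A\text{ a greedy set of }f\}
\]
is finite. The usual quasi-greedy constant $K$ is the corresponding supremum of $\max\{\|S_A(f)\|,\|f-S_A(f)\|\}$, and
\[
2K-1\le\kappa[\XB]\le2K.
\]
We work with $\kappa$ because it leads to exact formulas. The super-democracy functions of $\XB$ are
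\[
\udf(m)=\sup_{\substack{|A|\le m\\|\varepsilon_n|=1}}\Big\|\sum_{n\in A}\varepsilon_n\xx_n\Big\|,\qquad
\ldf(m)=\inf_{\substack{|A|\ge m\\|\varepsilon_n|=1}}\Big\|\sum_{n\in A}\varepsilon_n\xx_n\Big\|.
\]
By \cite{DKKT}, the \emph{almost greedy} bases are the quasi-greedy bases with $\udf\approx\ldf$.

Let $\ww=(w_n)$ be a nonnegative weight with primitive sequence $W_m=\sum_{n\le m}w_n>0$, and let $1\le q<\infty$. The Lorentz space $d_{1,q}(\ww)$ consists of the sequences $a\in c_0$ whose nonincreasing rearrangement $(a_n^*)$ satisfies
\[
\|a\|_{1,q,\ww}=\Big(\sum_{n=1}^\infty(a_n^*)^q\,W_n^{q-1}w_n\Big)^{1/q}<\infty.
\]
For $q=\infty$ one uses $\sup_na_n^*W_n$. If $W_m\approx m^{1/p}$ we get the classical space $\ell_{p,q}$. We write $d_{1,q}(\ww)\emb\XX$ if $\sum a_n\xx_n$ converges and has norm at most $C\|a\|_{1,q,\ww}$ for all $a\in d_{1,q}(\ww)$. We write $\XX\emb d_{1,q}(\ww)$ if $\|(\xx_n^*(f))_n\|_{1,q,\ww}\le C\|f\|$ for all $f\in\XX$. The weights with primitive sequences $\udf$ and $\ldf$ are denoted by $\ww_u$ and $\ww_l$.

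Every almost greedy basis satisfies $d_{1,1}(\ww_u)\emb\XX\emb d_{1,\infty}(\ww_u)$ \cite{AA}. Ansorena, Bello and Wojtaszczyk showed that superreflexivity improves both indices.

\begin{theorem}[{\cite[Theorem 1.1]{ABW}}]\label{thm:ABW}
If $\XB$ is an almost greedy basis of a superreflexive space $\XX$, then $d_{1,q}(\ww_u)\emb\XX\emb d_{1,r}(\ww_u)$ for some $1<q<r<\infty$.
\end{theorem}

This is the greedy analogue of the estimates of Gurari\u{\i} and Gurari\u{\i} \cite{GG} and James \cite{James} for Schauder bases. The values of the indices matter, since they bound the Lebesgue constants of the greedy algorithm by $C(\log m)^{1/q-1/r}$ \cite[\S1]{ABW}. Superreflexivity cannot be dropped \cite{AAW}, and the indices must depend on the basis even in Hilbert space \cite{GW}. The problem is therefore to find the best indices in terms of the constant of the basis and the geometry of the space.

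The arguments in \cite{GW,AAGHR,ABW} iterate a convexity inequality for two vectors. In $L_p$, the proof of Theorem~\ref{thm:ABW} produces an index $q$ whose conjugate $q'$ has order $K^{\max\{2,p\}}$, and the explicit Hilbert space estimates of \cite[\S2]{GW} correspond to the order $K^2$. The index $r$ is obtained in \cite{ABW} from the dual basis, so it involves the democracy constant as well.

We determine the values of $r\in(1,\infty)$ for which one can guarantee
\begin{equation}\label{eq:E}
d_{1,r'}(\ww_u)\emb\XX\emb d_{1,r}(\ww_l).
\end{equation}
For almost greedy bases $d_{1,r}(\ww_l)=d_{1,r}(\ww_u)$, so \eqref{eq:E} is the conclusion of Theorem~\ref{thm:ABW} with $q=r'$.

For $1<p<\infty$ let $\hbar_p(\XX)\in[1,\infty]$ be the norm of the Hilbert transform $Hf(x)=\frac1\pi\,\mathrm{p.v.}\int f(x-u)\,\frac{du}{u}$ on $L_p(\XX)=L_p(\RR;\XX)$. It is finite exactly when $\XX$ is a UMD space, and UMD spaces are superreflexive (see \cite{HNVW}). By Pichorides' theorem \cite{Pic} and Fubini's theorem,
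\begin{equation}\label{eq:Pic}
\hbar_p(\FF)=\hbar_p(\ell_p)=\hbar_p(L_p)=\cot\frac{\pi}{2p^*},\qquad p^*=\max\{p,p'\}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $\XB$ be a quasi-greedy basis of a UMD space $\XX$, and let $p,r\in(1,\infty)$. Then \eqref{eq:E} holds whenever
\[
\cot\frac{\pi}{2r}>\kappa[\XB]\,\hbar_p(\XX).
\]
In particular, it holds for $r=1+\frac\pi2\kappa[\XB]\hbar_p(\XX)\le1+\pi K\hbar_p(\XX)$.
\end{theorem}

The next theorem shows that the threshold is exact, for each of the two embeddings and for all values of the two constants.

\begin{theorem}\label{thm:sharp}
Let $p,r\in(1,\infty)$ and $\kappa\ge1$ satisfy
\[
\cot\frac{\pi}{2r}<\kappa\,\hbar_p(\ell_p).
\]
Then $\ell_p$, with its usual norm, has an almost greedy basis $\XB$ with $\kappa[\XB]\le\kappa$ and $\udf(m)\approx m^{1/p}$ for which \eqref{eq:E} fails. One can make the first embedding fail if $p\le2$, and the second one if $p\ge2$.
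\end{theorem}

Given an infinite-dimensional Banach space $\YY$ and $\kappa\ge1$, let $\rho_\YY(\kappa)$ be the infimum of all $r>1$ such that \eqref{eq:E} holds for every basis $\XB$ with $\kappa[\XB]\le\kappa$ of every closed subspace $\XX$ of $\YY$. The two theorems give
\[
\rho_{\ell_p}(\kappa)=\rho_{L_p}(\kappa)=\frac{\pi}{2\arctan\big(\kappa^{-1}\tan\frac{\pi}{2p^*}\big)},\qquad1<p<\infty,\quad\kappa\ge1.
\]
Moreover, Theorem~\ref{thm:main} is asymptotically exact in every space $L_p(\XX)$.

\begin{theorem}\label{thm:UMD}
For every nonzero Banach space $\XX$ and every $1<p<\infty$,
\[
\lim_{\kappa\to\infty}\frac{\rho_{L_p(\XX)}(\kappa)}{\kappa}=\frac\pi2\,\hbar_p(\XX).
\]
In particular, $\XX$ is a UMD space if and only if $\rho_{L_p(\XX)}(\kappa)=O(\kappa)$.
\end{theorem}

For the remaining superreflexive spaces we use martingales. The space $\XX$ has \emph{martingale cotype} $s\in[2,\infty)$ with constant $M$ if
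\[
\Big(\sum_{l=1}^n\|F_l-F_{l-1}\|_{L_s}^s\Big)^{1/s}\le M\|F_n\|_{L_s}
\]
for all $\XX$-valued martingales $(F_l)_{l=0}^n$. This passes to subspaces and quotients with the same constant. Pisier \cite{Pis75} proved that a modulus of convexity of power type $s$ implies martingale cotype $s$, and that every superreflexive space has some martingale cotype. So the next result applies to all superreflexive spaces.

\begin{theorem}\label{thm:SR}
Let $s,t\in[2,\infty)$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If $\XX$ and $\XX^*$ have martingale cotypes $s$ and $t$ with constant $M$, then every quasi-greedy basis $\XB$ of $\XX$ satisfies \eqref{eq:E} for
\[
r>4+2\big(32M^2\kappa[\XB]\big)^{st/(s+t)}.
\]
\item There is a Banach lattice $\YY$ such that $\YY$ and $\YY^*$ have martingale cotypes $s$ and $t$, and $\rho_\YY(\kappa)\approx\kappa^{st/(s+t)}$ for $\kappa\ge1$.
\end{enumerate}
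\end{theorem}

All our lower bounds for $\rho$ come from almost greedy bases, so they apply in the setting of Theorem~\ref{thm:ABW}. The upper bounds do not use democracy, so they also cover the situation of \cite[Question 5.1]{ABW} (see also \cite[\S5]{AAT}).

Section~\ref{sect:norm} contains quantitative forms of the Gurari\u{\i}--James estimates. In Section~\ref{sect:emb} we transfer them to quasi-greedy bases with an arbitrarily small loss in the constant. Section~\ref{sect:lp} is devoted to Theorem~\ref{thm:sharp}, and Section~\ref{sect:growth} to the other lower bounds. Section~\ref{sect:OP} lists what we leave open, including the case of equality in Theorem~\ref{thm:main}. General background on greedy-like bases can be found in \cite{AABW}.

\section{Norm estimates for basic sequences}\label{sect:norm}\noindent
For a scalar sequence $c$ and $k\ge0$, let $\sigma_kc$ be obtained by changing the sign of $c_j$ for all $j>k$. Given $R\ge1$, we call a family $(y_j)_{j=1}^N$ in $\XX$ \emph{$R$-reflective} if
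\[
\Big\|\sum_j(\sigma_kc)_j\,y_j\Big\|\le R\Big\|\sum_jc_j\,y_j\Big\|,\qquad c\in\FF^N,\quad0\le k\le N.
\]
This property survives rescaling the vectors, passing to subfamilies, appending zero vectors, and adding up consecutive blocks. It implies $\|c_ky_k\|\le R\|\sum_jc_jy_j\|$. Thus, if no $y_j$ vanishes, the family is a basis of its span $Y$. Its dual basis $(y_j^*)$ in $Y^*$ is then $R$-reflective, and
\begin{equation}\label{eq:dual}
\|y_j^*\|\le\frac{R}{\|y_j\|},\qquad N\le\Big\|\sum_jy_j\Big\|\,\Big\|\sum_jy_j^*\Big\|.
\end{equation}
Let $0<\beta<1$. We say that $\XX$ satisfies an \emph{$(R,\beta)$-estimate} if there is $C$ such that
\begin{equation}\label{eq:Rb}
\frac1C\,N^\beta\min_j\|y_j\|\le\Big\|\sum_{j=1}^Ny_j\Big\|\le C\,N^{1-\beta}\max_j\|y_j\|
\end{equation}
for all $R$-reflective families $(y_j)_{j=1}^N$ in $\XX$.

\begin{proposition}\label{prop:H}
If $0<\beta<1$ and $\cot(\pi\beta/2)>R\,\hbar_p(\XX)$, then $\XX$ satisfies an $(R,\beta)$-estimate.
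\end{proposition}

\begin{proof}
By \eqref{eq:Pic}, $\cot(\pi\beta/2)>\cot(\pi/2p')$, so $(1-\beta)p>1$. Hence the functions
\[
\phi_j(x)=\int_{j-1}^j|x-u|^{\beta-1}du,\qquad\psi_j(x)=\int_{j-1}^j\sgn(x-u)|x-u|^{\beta-1}du
\]
belong to $L_p(\RR)$. The function $z\mapsto\int_{j-1}^j(-i(z-u))^{\beta-1}du$ is analytic in the upper half-plane and is dominated by $\phi_j(\Re z)$, so it belongs to the Hardy space $H_p$. Its boundary value is $\sin(\pi\beta/2)\phi_j+i\cos(\pi\beta/2)\psi_j$. Therefore
\begin{equation}\label{eq:conj}
\psi_j=\tan(\pi\beta/2)\,H\phi_j.
\end{equation}

Let $(y_j)_{j=1}^N$ be $R$-reflective with $\|y_j\|\le1$, and put $\Phi=\sum\phi_jy_j$ and $\Psi=\sum\psi_jy_j$. Outside $[0,N]$ we have $\Phi=\pm\Psi$. If $x\in[k-1,k]$ with $1\le k\le N$, then $\phi_j(x)=\psi_j(x)$ for $j<k$, $\phi_j(x)=-\psi_j(x)$ for $j>k$, and $0\le\phi_k(x)-\psi_k(x)\le2/\beta$. Consequently
\[
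\|\Phi(x)\|\le R\|\Psi(x)\|+\frac2\beta\,\mathbf 1_{[0,N]}(x),\qquad x\in\RR.
\]
Taking $L_p$-norms and using \eqref{eq:conj},
\[
\|\Phi\|_{L_p(\XX)}\le C_0N^{1/p},\qquad C_0=\frac{2/\beta}{1-R\,\hbar_p(\XX)\tan(\pi\beta/2)}.
\]
Put $d_j=\int_0^N\phi_j$, and note that $d_j\ge N^\beta$. H\"older's inequality gives $\|\sum d_jy_j\|=\|\int_0^N\Phi\|\le C_0N$. Applying this to the family $(N^\beta y_j/d_j)$ we get $\|\sum y_j\|\le C_0N^{1-\beta}$.

If $Y\subseteq\XX$ is finite-dimensional, then $\hbar_{p'}(Y^*)=\hbar_p(Y)\le\hbar_p(\XX)$. So the same upper estimate holds in $Y^*$, and the lower estimate follows from \eqref{eq:dual}.
\end{proof}

The next proof combines the blocking argument of James \cite{James} with the link between martingales and summation operators (see \cite{Pis75,Wen}). Its exponent $\theta$ also appears in the bound $(\log N)^{1-\theta}$ of Hyt\"onen and Naor for finite Hilbert transforms (see \cite{Hyt}).

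\begin{proposition}\label{prop:M}
Suppose that $\XX$ and $\XX^*$ have martingale cotypes $s$ and $t$ with constant $M$. Let $R\ge1$, $\theta=1/s+1/t$ and $n=\lfloor(32M^2R)^{1/\theta}\rfloor+1$. Then $\XX$ satisfies an $(R,\beta)$-estimate with $\beta=1/(2n+2)$.
\end{proposition}

\begin{proof}
Put $N_0=4^{n+1}$. We claim that $\|\sum y_j\|\le N_0/2$ for every $R$-reflective family $(y_j)_{j=1}^{N_0}$ in the unit ball.

Otherwise, a norming functional $x^*$ of the sum satisfies $|x^*(y_j)|\ge1/4$ for at least $4^n$ indices $j$. Rescaling these vectors gives an $R$-reflective family $(z_j)_{j=1}^{4^n}$ with $\|z_j\|\le4$ and $x^*(z_j)=1$. Composing $x^*$ with the reflections and using the Hahn--Banach theorem, we find $z_i^*\in\XX^*$ with $\|z_i^*\|\le R$ such that $z_i^*(z_j)=1$ for $j\le i$ and $z_i^*(z_j)=-1$ for $j>i$.

Equip $\{1,\dots,4^n\}$ with the uniform probability, and let $\EE_0,\dots,\EE_n$ be the conditional expectations of the $4$-adic filtration. Let $(d_l)$ and $(d_l^*)$ be the martingale differences of $j\mapsto z_j$ and $j\mapsto z_j^*$. Write $z_I$ and $z_I^*$ for the averages over $I$. If an atom of generation $l-1$ has children $I_1<I_2<I_3<I_4$, then on this atom
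\[
2=(z_{I_3}^*-z_{I_1}^*)(z_{I_2}-z_{I_4})\le\big(4\,\EE_{l-1}\|d_l^*\|\big)\big(4\,\EE_{l-1}\|d_l\|\big).
\]
Integrating, and using $s,t\ge2$, we get $1\le8\|d_l\|_{L_s}\|d_l^*\|_{L_t}$ for $1\le l\le n$. By H\"older's inequality,
\[
n^\theta\le8\Big(\sum_l\|d_l\|_{L_s}^s\Big)^{1/s}\Big(\sum_l\|d_l^*\|_{L_t}^t\Big)^{1/t}\le32M^2R.
\]
This contradicts the choice of $n$ and proves the claim.

By blocking and induction, an $R$-reflective family of length $N_0^k$ in the unit ball has a sum of norm at most $(N_0/2)^k=N_0^{k(1-\beta)}$. Appending zeros gives the upper estimate in \eqref{eq:Rb} with $C=N_0$. If $Y\subseteq\XX$ is finite-dimensional, then $Y^*$ satisfies our hypotheses with $s$ and $t$ interchanged. So \eqref{eq:dual} gives the lower estimate.
\end{proof}

\section{Embeddings induced by quasi-greedy bases}\label{sect:emb}\noindent
In this section $\XB$ is a quasi-greedy basis of $\XX$ and $\kappa=\kappa[\XB]$. For $A$ finite put
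\[
\omega(A)=\sup\Big\{\Big\|\sum_{n\in A}c_n\xx_n\Big\| : |c_n|\le1\Big\}.
\]
This set function is subadditive, and $\ldf(|A|)\le\omega(A)\le\udf(|A|)$ by convexity. It is known (see \cite[Theorem 4.13 and Proposition 4.16]{AABW}) that there is a constant $\Lambda$ such that
\begin{equation}\label{eq:trunc}
\omega(A)\min_{n\in A}|\xx_n^*(g)|\le\Lambda\|g\|,\qquad g\in\XX,\quad A\text{ finite and nonempty}.
\end{equation}

As in \cite{ABW}, we split a finite sum $f=\sum a_n\xx_n$ into dyadic levels. For $k\in\ZZ$ set
\begin{gather*}
A_k=\{n:2^{-k}<|a_n|\le2^{1-k}\},\qquad f_k=S_{A_k}(f),\\
\nu_k=2^{-k}\omega(A_k),\qquad\mu_k=2^{-k}\omega(\{n:|a_n|>2^{-k}\}).
\end{gather*}
Then
\begin{equation}\label{eq:levels}
\frac{\nu_k}{\Lambda}\le\|f_k\|\le2\nu_k,\qquad\nu_k\le\Lambda\|f\|,\qquad\mu_k\le\sum_{j\le k}2^{j-k}\nu_j.
\end{equation}
The following lemma shows that if $f$ is cut at levels where $\mu_k$ is small, then the pieces are reflective with a constant close to $\kappa$.

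\begin{lemma}\label{lem:cut}
Let $k_1<\dots<k_{N-1}$ be integers, $k_0=-\infty$ and $k_N=\infty$. Put $y_i=\sum_{k_{i-1}<k\le k_i}f_k$, and let $\mu>0$ satisfy $\mu_{k_i}\le\mu$ for $1\le i<N$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item For $c\in\FF^N$ and $0\le j\le N$,
\[
\Big\|\sum_i(\sigma_jc)_i\,y_i\Big\|\le\kappa\Big\|\sum_ic_i\,y_i\Big\|+(\kappa+1)\mu\|c\|_\infty.
\]
\item If $L>\kappa+1$ and $\min_i\|y_i\|\ge L\mu$, then $(y_i)_{i=1}^N$ is $\frac{\kappa L}{L-\kappa-1}$-reflective.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $g=\sum c_iy_i$. In (i) we may assume that $1\le j<N$. Let $B=\{n:|a_n|>2^{-k_j}\}$. Choose unimodular scalars $\varepsilon_n$ with $\xx_n^*(g)=\varepsilon_n|\xx_n^*(g)|$, and put
\[
h=2^{-k_j}\|c\|_\infty\sum_{n\in B}\varepsilon_n\xx_n.
\]
Then $\|h\|\le\mu\|c\|_\infty$. Outside $B$ the coefficients of $g$ have modulus at most $2^{-k_j}\|c\|_\infty$, so $B$ is a greedy set of $g+h$. Since $T_B(g+h)=\sum_i(\sigma_jc)_iy_i+h$, part (i) follows.

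The vector $2c_jy_j$ is the difference of two consecutive reflections of $g$. So, under the assumptions of (ii), part (i) gives
\[
L\mu\|c\|_\infty\le\max_j\|c_jy_j\|\le\kappa\|g\|+(\kappa+1)\mu\|c\|_\infty.
\]
Thus $\mu\|c\|_\infty\le\kappa\|g\|/(L-\kappa-1)$, and we insert this bound in (i).
\end{proof}

\begin{theorem}\label{thm:transfer}
Suppose that $\XX$ is superreflexive and satisfies an $(R,\beta)$-estimate for some $R>\kappa$. Then \eqref{eq:E} holds for every $r>1/\beta$.
\end{theorem}

\begin{proof}
Let $C$ be as in \eqref{eq:Rb}, and fix $L>\kappa+1$ with $\kappa L/(L-\kappa-1)\le R$. We first prove that
\begin{equation}\label{eq:nu}
\|(\nu_k)\|_r\lesssim\|f\|\lesssim\|(\nu_k)\|_{r'}
\end{equation}
for all finite sums $f$.

\emph{The upper estimate.} Fix $M\in\NN$ with $2^{M-3}\ge L\Lambda$. Suppose that $l_1<\dots<l_N$ are congruent modulo $M$ and that $\tau<\nu_{l_i}\le2\tau$ for all $i$. Apply Lemma~\ref{lem:cut} to the vector $\sum_if_{l_i}$ in place of $f$, with $k_i=l_{i+1}-1$. Its pieces are $y_i=f_{l_i}$. By \eqref{eq:levels} we can take $\mu=2^{3-M}\tau$, and
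\[
L\mu\le\tau/\Lambda\le\|y_i\|\le4\tau.
\]
So $(y_i)$ is $R$-reflective, and $\|\sum_if_{l_i}\|\le4C\tau N^{1-\beta}$.

We may assume that $\|(\nu_k)\|_{r'}\in(1/2,1]$, multiplying $f$ by a power of $2$ if necessary. At most $\tau^{-r'}$ indices $k$ satisfy $\nu_k>\tau$. Summing over the residues modulo $M$ and over $\tau=2^{-j}$, $j\ge1$, we obtain
\[
\|f\|\le4CM\sum_{j=1}^\infty2^{-j(1-r'(1-\beta))}.
\]
The series converges because $r>1/\beta$.

\emph{The lower estimate.} Now we may assume that $\|f\|\in(1/2,1]$. Call $k$ a \emph{peak} if $\nu_k>0$ and $2^{j/2}\nu_j\le2^{k/2}\nu_k$ for all $j\le k$. By \eqref{eq:levels}, $\mu_k\le4\nu_k$ at every peak. If $\nu_k>0$, an index $j\le k$ that maximizes $2^{j/2}\nu_j$ is a peak, and $\nu_k\le2^{(j-k)/2}\nu_j$. Hence
\begin{equation}\label{eq:peaks}
\sum_k\nu_k^r\le4\sum_{j\text{ peak}}\nu_j^r.
\end{equation}

Fix $0<\tau<\Lambda$, and let $l_1<\dots<l_N$ be the peaks with $\tau<\nu_{l_i}\le2\tau$, if there are any. Apply Lemma~\ref{lem:cut} to $f$, with $k_i=l_i$ for $1\le i<N$ and $\mu=8\tau$. The piece $y_i$ contains $f_{l_i}$, so \eqref{eq:trunc} gives
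\[
\tau\|c\|_\infty\le\Lambda\Big\|\sum_ic_iy_i\Big\|,\qquad c\in\FF^N.
\]
Thus $\|y_i\|\ge\tau/\Lambda$ and, by Lemma~\ref{lem:cut}(i), $(y_i)$ is $R_1$-reflective with $R_1=\kappa+8\Lambda(\kappa+1)$.

We improve this constant by blocking. By Proposition~\ref{prop:M}, $\XX$ satisfies an $(R_1,\beta_1)$-estimate for some $\beta_1>0$. So there is $M_1\in\NN$, independent of $f$ and $\tau$, such that any sum of at least $M_1$ consecutive vectors $y_i$ has norm at least $8L\tau$. If $N\ge M_1$, group all the $y_i$ into $\lfloor N/M_1\rfloor$ such sums. These sums are obtained by cutting $f$ at some of the levels $k_i$, so they form an $R$-reflective family by Lemma~\ref{lem:cut}(ii). Hence
\[
8L\tau\lfloor N/M_1\rfloor^\beta\le C\|f\|\le C.
\]
Whether or not $N\ge M_1$, we conclude that $N\lesssim\tau^{-1/\beta}$. Since $\nu_k\le\Lambda$ for all $k$, summing over $\tau=2^{-j}\Lambda$, $j\ge1$, bounds the right-hand side of \eqref{eq:peaks} by a multiple of $\sum_j2^{-j(r-1/\beta)}<\infty$. This proves \eqref{eq:nu}.

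\emph{The embeddings.} Put $m_k=|\{n:|a_n|>2^{-k}\}|$. Let $\ww$ be any weight, $W_0=0$ and $1\le q<\infty$. Then $W_n^{q-1}w_n\le W_n^q-W_{n-1}^q\le qW_n^{q-1}w_n$. Also, $x^q\approx\sum_{k\colon2^{-k}<x}2^{-kq}$ for $x\ge0$. Therefore
\[
\|a\|_{1,q,\ww}^q\approx\sum_n(a_n^*)^q(W_n^q-W_{n-1}^q)\approx\sum_{k\in\ZZ}(2^{-k}W_{m_k})^q.
\]
When $m_k\ge1$ we have $\nu_k\le2^{-k}\udf(m_k)$ and $2^{-k}\ldf(m_k)\le\mu_k$. Moreover, $\|(\mu_k)\|_r\le2\|(\nu_k)\|_r$ by \eqref{eq:levels}. So \eqref{eq:nu} yields
\[
\|a\|_{1,r,\ww_l}\lesssim\Big\|\sum_na_n\xx_n\Big\|\lesssim\|a\|_{1,r',\ww_u},\qquad a\in c_{00}.
\]
If $a\in d_{1,r'}(\ww_u)$, the Lorentz norms of its tails tend to zero by dominated convergence. This gives the first embedding in \eqref{eq:E}. For the second one, apply the left-hand inequality to $S_A(f)$, where $f\in\XX$ and $A$ is a greedy set of $f$, and let $|A|\to\infty$.
\end{proof}

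\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $R>\kappa$ and $\beta\in(1/r,1)$ such that $\cot(\pi\beta/2)>R\,\hbar_p(\XX)$, and combine Proposition~\ref{prop:H} with Theorem~\ref{thm:transfer}. The last assertion holds because $\cot(\pi/2r)>\frac2\pi(r-1)$ for $r>1$, as one sees by differentiating.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SR}(i)]
Choose $R>\kappa$ with $r>4+2(32M^2R)^{st/(s+t)}$, and combine Proposition~\ref{prop:M} with Theorem~\ref{thm:transfer}.
\end{proof}

\section{Extremal almost greedy bases of $\ell_p$}\label{sect:lp}\noindent
We begin with three lemmas that are used in all our constructions. The first one reduces the computation of $\kappa$ to estimates for linear operators.

\begin{lemma}\label{lem:crit}
Let $1<p<\infty$, $D,R\ge1$ and $0<\delta\le1$. Suppose that a basis $\XB$ satisfies the following conditions.
\begin{enumerate}[label=(\alph*),leftmargin=*]
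\item $\udf[\XB](m)\le Dm^{1/p}$ and $\udf[\XB^*](m)\le Dm^{1/p'}$ for all $m$.
\item Every finite set $A$ is contained in a set $B$ with $|B\setminus A|\le\delta|A|$ and $\|T_B\|\le R$.
\end{enumerate}
Then $\XB$ and $\XB^*$ are almost greedy, their super-democracy functions are equivalent to $m^{1/p}$ and $m^{1/p'}$ respectively, and
\[
\max\{\kappa[\XB],\kappa[\XB^*]\}\le R+2D^2\delta^{1/p^*}.
\]
\end{lemma}

\begin{proof}
By (a), $\sum_{n\in A}|\xx_n^*(f)|\le D|A|^{1/p'}\|f\|$ for all $f$ and $A$. Hence $\ldf(m)\ge m^{1/p}/D$. Also, if $A\ne\emptyset$ is a greedy set of $f$, the coefficients of $f$ outside $A$ have modulus at most $D|A|^{-1/p}\|f\|$. With $B$ as in (b), this gives $\|S_{B\setminus A}(f)\|\le D^2\delta^{1/p}\|f\|$. It remains to note that $T_A=T_B-2S_{B\setminus A}$. The argument for $\XB^*$ is symmetric.
\end{proof}

We shall spread the vectors of a Schauder basis over blocks of exponentially growing size. This is a standard way of building quasi-greedy bases \cite{Woj,DKK,GW}. Split $\NN$ into consecutive intervals $\Delta_1,\Delta_2,\dots$ with $|\Delta_j|=2^j$. Put $\Omega_k=\Delta_1\cup\dots\cup\Delta_k$, with $\Omega_0=\emptyset$ and $\Omega_\infty=\NN$. Given $1<p<\infty$, define
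\[
Jb=\sum_j2^{-j/p}b_j\mathbf 1_{\Delta_j},\qquad(Va)_j=2^{-j/p'}\sum_{n\in\Delta_j}a_n.
\]
On $\ell_p$, the map $J$ is an isometry, $V$ is a contraction, and $VJ=\Id$. When $S_A$ and $T_A$ act on scalar sequences, they refer to the unit vectors $(\ee_n)$.

\begin{lemma}\label{lem:blocks}
Let $1<p<\infty$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item There is $C_p$ such that $\|Va\|_1\le C_pm^{1/p}$ whenever $\|a\|_\infty\le1$ and $a$ has at most $m$ nonzero entries.
\item Let $0<\delta\le1$ and $N\in\NN\cup\{\infty\}$, and let $A\subseteq\Omega_N$ be finite. There is an integer $0\le k\le N$ such that $B=A\cup\Omega_k$ and $A'=A\setminus\Omega_k$ satisfy $|B\setminus A|\le\delta|A|$ and, for all $a$ and $b$,
\begin{gather*}
VT_B=\sigma_kV+2VS_{A'},\qquad T_BJ=J\sigma_k+2S_{A'}J,\\
\|VS_{A'}a\|_1\le\frac2\delta\|a\|_p,\qquad\|S_{A'}Jb\|_p\le\frac2\delta\|b\|_\infty.
\end{gather*}
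\end{enumerate}
\end{lemma}

\begin{proof}
In (i), $\|Va\|_1\le\sum_j2^{-j/p'}\min\{m,2^j\}\lesssim m^{1/p}$. In (ii), take the largest $k\le N$ with $|\Omega_k|\le\delta|A|$. The identities follow from $T_B=T_{\Omega_k}+2S_{A'}$. If $k=N$, then $A'$ is empty. Otherwise $\delta|A|<|\Omega_{k+1}|<2^{k+2}$, so $x:=2^{-k-1}|A|\le2/\delta$. Since $A'$ only meets blocks $\Delta_j$ with $j>k$, we have $\|VS_{A'}a\|_1\le x^{1/p'}\|a\|_p$ and $\|S_{A'}Jb\|_p\le x^{1/p}\|b\|_\infty$.
\end{proof}

\begin{lemma}\label{lem:obstruction}
Let $\XB$ be a basis of $\XX$, $1<p<\infty$, $0<\beta<1$ and $C>0$. Suppose that, for infinitely many $N$, some subfamily of $\XB$ can be labelled as $(\xx_n)_{n\in\Omega_N}$ in such a way that
\[
u_N^*=\sum_{j=1}^N2^{-j/p'}\sum_{n\in\Delta_j}\xx_n^*
\]
has norm at most $CN^\beta$. If $1<r<1/\beta$, then $\ell_{p,r'}$ does not embed in $\XX$ via $\XB$, and the closed span of $\XB^*$ does not embed in $\ell_{p',r}$ via $\XB^*$.
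\end{lemma}

\begin{proof}
The coefficient sequence of $u_N^*$ is comparable to $(n^{-1/p'})_{n\in\Omega_N}$, so its $\ell_{p',r}$-norm has order $N^{1/r}$. This proves the second assertion. Similarly, the coefficients of $u_N=\sum_{j\le N}2^{-j/p}\sum_{n\in\Delta_j}\xx_n$ have $\ell_{p,r'}$-norm of order $N^{1/r'}$. But $u_N^*(u_N)=N$, so $\|u_N\|\ge N^{1-\beta}/C$.
\end{proof}

Our bases of $\ell_p$ come from discrete Riesz potentials. For $p=2$ these correspond, through the Fourier transform, to the power weights of Babenko that were used in \cite{GW,Ans}. For the rest of this section let
\[
1<p\le2,\qquad0<\beta<\frac1{p'},\qquad\alpha=\frac1{p'}-\beta,\qquad R_\beta=\cot\frac{\pi\beta}2\cot\frac{\pi}{2p}.
\]
By Cauchy's beta integral, for $0<|\gamma|<1$ the $n$th Fourier coefficient of $|2\sin(x/2)|^\gamma$ is
\[
-\frac{\Gamma(1+\gamma)\sin(\pi\gamma/2)}{\pi}\,\frac{\Gamma(|n|-\gamma/2)}{\Gamma(|n|+1+\gamma/2)}.
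\]
Denote these coefficients by $\lambda_n$ when $\gamma=\alpha$, and by $g_n$ when $\gamma=-\alpha$. Then $\lambda_n<0$ for $n\ne0$, $\sum_n\lambda_n=0$, $g_n>0$, and $\lambda*g$ is the unit mass at $0$. Moreover,
\begin{equation}\label{eq:asym}
|\lambda_n|\sim c_+|n|^{-1-\alpha},\qquad g_n\sim c_-|n|^{\alpha-1},\qquad c_\pm=\frac{\Gamma(1\pm\alpha)}{\pi}\sin\frac{\pi\alpha}2.
\end{equation}
In particular, $g\in\ell_p(\ZZ)\subseteq\ell_{p'}(\ZZ)$. Let $Q_k$ be the matrix on $\ZZ$ whose $(i,j)$ entry is $|\lambda_{i-j}|$ if $i\le k<j$ or $j\le k<i$, and is zero otherwise.

\begin{lemma}\label{lem:Riesz}
For every $\varepsilon>0$ there is $C_\varepsilon$ such that
\[
\|2\,g*(Q_kb)\|_p\le(R_\beta-1+\varepsilon)\|b\|_p+C_\varepsilon\|b\|_\infty
\]
for all $k\in\ZZ$ and all finitely supported $b\ge0$.
\end{lemma}

\begin{proof}
Consider first the operator $\mathcal K$ on $L_p(\RR)$ with kernel
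\[
\mathcal K(x,y)=2c_+c_-\int_{\{u\colon uy<0\}}|x-u|^{\alpha-1}|u-y|^{-1-\alpha}\,du.
\]
By homogeneity, $\mathcal KF(x)=\int\mathcal K(1,y)F(xy)\,dy$ for $x\ne0$. Minkowski's inequality and the relation $\alpha+\beta+1/p=1$ give
\[
\|\mathcal K\|\le\int_\RR\mathcal K(1,y)|y|^{-1/p}dy
=2c_+c_-\,\mathrm B\Big(\frac1{p'},1-\beta\Big)\int_\RR|1-u|^{\alpha-1}|u|^{\beta-1}du.
\]
The last integral is $\mathrm B(\alpha,\beta)+\mathrm B(\alpha,1/p)+\mathrm B(\beta,1/p)$. By Euler's reflection formula it equals $\pi^{-1}\Gamma(\alpha)\Gamma(\beta)\Gamma(1/p)$ times
\[
\sin\pi\alpha+\sin\pi\beta+\sin\frac\pi p=4\cos\frac{\pi\alpha}2\cos\frac{\pi\beta}2\cos\frac\pi{2p}.
\]
We also have $2c_+c_-=\frac\alpha\pi\tan\frac{\pi\alpha}2$ and $\mathrm B(1/p',1-\beta)=\Gamma(1/p')\Gamma(1-\beta)/\Gamma(1+\alpha)$. Using the reflection formula again, we get
\begin{equation}\label{eq:K}
\|\mathcal K\|\le\frac{\sin(\pi\alpha/2)}{\sin(\pi\beta/2)\sin(\pi/2p)}=R_\beta-1.
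\end{equation}

We turn to the discrete estimate. By translation we may assume that $k=0$. Pick $\chi>1$ with $\chi^2(R_\beta-1)\le R_\beta-1+\varepsilon/2$. By \eqref{eq:asym} there is $M_0\in\NN$ such that
\[
g_n\le\chi c_-(|n|+1)^{\alpha-1},\qquad|\lambda_n|\le\chi c_+(|n|+1)^{-1-\alpha},\qquad|n|\ge M_0.
\]
Let $M\ge M_0$ be an integer. Write $g=g'+g''$ and $b=b'+b''$, where $g'$ is the restriction of $g$ to $|n|<M_0$ and $b'$ is the restriction of $b$ to $|n|\le M$. Only coefficients $\lambda_n$ with $|n|>M$ occur in $Q_0b''$. Thus, if $F=\sum_nb_n\mathbf 1_{(n-1,n]}$,
\[
2\,(g''*Q_0b'')_i\le\chi^2\,\mathcal KF(x),\qquad x\in(i-1,i].
\]
By \eqref{eq:K}, $\|2g''*Q_0b''\|_p\le(R_\beta-1+\varepsilon/2)\|b\|_p$. Next, if $M$ is large enough,
\[
\|2g'*Q_0b''\|_p\le2\|g'\|_1\sum_{|n|>M}|\lambda_n|\;\|b\|_p\le\frac\varepsilon2\|b\|_p.
\]
Finally, $\|2g*Q_0b'\|_p\le2(2M+1)\|g\|_p\|\lambda\|_1\|b\|_\infty$.
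\end{proof}

\begin{proposition}\label{prop:lp}
For every $\kappa>R_\beta$ there is a basis $\XB$ of $\ell_p$ with the following properties. The dual basis $\XB^*$ spans $\ell_{p'}$. Both bases are almost greedy, with greedy reflection constants at most $\kappa$ and super-democracy functions of order $m^{1/p}$ and $m^{1/p'}$ respectively. The hypothesis of Lemma~\ref{lem:obstruction} holds.
\end{proposition}

\begin{proof}
Put $D=2+C_p$, and choose $\varepsilon,\delta\in(0,1)$ with
\[
R_\beta+2\varepsilon+2D^2\delta^{1/p'}\le\kappa.
\]
Then choose $\eta>0$ such that $2\eta\|g\|_p(C_\varepsilon+8/\delta)\le\varepsilon$. In particular, $\eta\|g\|_p\le1$.

Fix $N\in\NN$ and let $L=(\lambda_{i-j})_{i,j=1}^N$. We have $L=\lambda_0(\Id-P)$, where $P$ is symmetric, has nonnegative entries, and has row sums less than $1$. Hence $\|P\|<1$ on $\ell_p^N$, the matrix $G=L^{-1}=\lambda_0^{-1}\sum_{n\ge0}P^n$ has nonnegative entries, and
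\begin{equation}\label{eq:accretive}
\|(\eta+L)b\|_p\ge(\eta+\lambda_0)\|b\|_p-\lambda_0\|Pb\|_p\ge\eta\|b\|_p,\qquad b\in\FF^N.
\end{equation}
If $\widetilde G=(g_{i-j})_{i,j=1}^N$, then $L\widetilde G-\Id$ has the nonnegative entries $-\sum_{n\notin[1,N]}\lambda_{i-n}g_{n-j}$. Multiplying on the left by $G$ gives
\begin{equation}\label{eq:Green}
0\le G_{ij}\le g_{i-j},\qquad1\le i,j\le N.
\end{equation}

Consider the operator
\[
U=\Id+\eta\,JGV\quad\text{on }\ell_p(\Omega_N).
\]
Given $a\in\ell_p(\Omega_N)$, put $b=\eta GVa$. Then $Ua=a+Jb$ and $\eta VUa=(L+\eta)b$. From \eqref{eq:accretive} and \eqref{eq:Green} we obtain, in turn,
\begin{equation}\label{eq:ab}
\|b\|_p\le\|Ua\|_p,\qquad\|a\|_p\le2\|Ua\|_p,\qquad\|b\|_\infty\le2\eta\|g\|_p\|Ua\|_p.
\end{equation}
The last bound uses H\"older's inequality and $\|g\|_{p'}\le\|g\|_p$. In particular $U$ is invertible, and $\xx_n=U\ee_n$, $n\in\Omega_N$, is a basis of $\ell_p(\Omega_N)$ with $\xx_n^*(Ua)=a_n$.

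This basis satisfies condition (a) of Lemma~\ref{lem:crit}. Indeed, the bound for the dual basis follows from \eqref{eq:ab}. The other bound follows from Lemma~\ref{lem:blocks}(i), since $\|Gc\|_p\le\|g\|_p\|c\|_1$ for all $c$.

To check (b), let $A\subseteq\Omega_N$, and take $k$, $B$ and $A'$ from Lemma~\ref{lem:blocks}(ii). Since $\eta Va=Lb$ and $GL=\Id$,
\[
UT_Ba-T_BUa=JG(\sigma_kL-L\sigma_k)b+2\eta\,JGVS_{A'}a-2S_{A'}Jb.
\]
The moduli of the entries of $\sigma_kL-L\sigma_k$ are the corresponding entries of $2Q_k$. So \eqref{eq:Green}, Lemma~\ref{lem:Riesz} and \eqref{eq:ab} give
\begin{align*}
\|UT_Ba\|_p&\le\|Ua\|_p+(R_\beta-1+\varepsilon)\|b\|_p\\
&\qquad+\Big(C_\varepsilon+\frac4\delta\Big)\|b\|_\infty+\frac{4\eta}\delta\|g\|_p\|a\|_p\\
&\le(R_\beta+2\varepsilon)\|Ua\|_p.
\end{align*}
The reflection of the basis $(\xx_n)$ associated with $B$ is $UT_BU^{-1}$. Thus (b) holds with $R=R_\beta+2\varepsilon$.

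Next, let $\mathbf 1=(1,\dots,1)$. By \eqref{eq:asym},
\[
0\le(L\mathbf 1)_j=\sum_{n\notin[1,N]}|\lambda_{j-n}|\lesssim j^{-\alpha}+(N+1-j)^{-\alpha}.
\]
As $\alpha p'<1$, this gives $\|L\mathbf 1\|_{p'}\lesssim N^{1/p'-\alpha}=N^\beta$. Since $L$ is symmetric,
\[
|u_N^*(Ua)|=\Big|\sum_j(Va)_j\Big|=\frac1\eta\Big|\sum_jb_j(L\mathbf 1)_j\Big|\lesssim N^\beta\|Ua\|_p,
\]
with a constant independent of $N$.

Finally, let $\XB$ be the union of these bases in $\big(\bigoplus_N\ell_p(\Omega_N)\big)_{\ell_p}$, which is isometric to $\ell_p$. Conditions (a) and (b) pass to the $\ell_p$-sum with the same constants; for (b), enlarge $A$ in each summand separately. Lemma~\ref{lem:crit} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
If $\kappa=1$, then $r<p^*$ and the unit vector basis works. Let $\kappa>1$. The hypothesis is the same for $p$ and $p'$, so we may fix $1<p\le2$ and treat $\ell_p$ and $\ell_{p'}$ together. The strict inequality in the hypothesis remains true when $r$ is replaced by $\max\{r,p'\}$. So we can choose $0<\beta<\min\{1/r,1/p'\}$ with $\cot(\pi\beta/2)<\kappa\cot(\pi/2p')$, that is, with $R_\beta<\kappa$. Take $\XB$ from Proposition~\ref{prop:lp}. By Lemma~\ref{lem:obstruction}, the first embedding in \eqref{eq:E} fails for the basis $\XB$ of $\ell_p$, and the second one fails for the basis $\XB^*$ of $\ell_{p'}$.
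\end{proof}

\section{Growth of the optimal indices}\label{sect:growth}\noindent
For asymptotic results we can afford to increase the reflection constant by a fixed amount. The passage to almost greedy bases is then simpler.

\begin{lemma}\label{lem:lift}
For each $1<p<\infty$ there is $K_p$ with the following property. Let $R\ge1$ and $0<\beta<1$. Let $Y$ be the completion of $c_{00}$ under a norm $\tn{\cdot}$ such that $\sup_j\tn{\ee_j}<\infty$, $\tn{\sigma_kc}\le R\tn{c}$ for all $k$ and $c$, and
\begin{equation}\label{eq:sum}
\Big|\sum_{j=1}^Nc_j\Big|\le CN^\beta\tn{c},\qquad c\in c_{00},
\end{equation}
for some $C$ and infinitely many $N$. Then a subspace of $\ell_p\oplus_pY$ has an almost greedy basis $\XB$ with $\kappa[\XB]\le R+K_p$ for which \eqref{eq:E} fails whenever $r<1/\beta$.
\end{lemma}

\begin{proof}
We may assume that $\tn{\ee_j}\le1$ for all $j$. Put $\xx_n=(\ee_n,V\ee_n)$. By Lemma~\ref{lem:blocks}(i), condition (a) of Lemma~\ref{lem:crit} holds with $D=1+C_p$. Lemma~\ref{lem:blocks}(ii), with $\delta=1$ and $N=\infty$, gives
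\[
\|(T_Ba,VT_Ba)\|\le\|(T_Ba,\sigma_kVa)\|+4\|a\|_p\le(R+4)\|(a,Va)\|.
\]
So we can take $K_p=4+2D^2$. By \eqref{eq:sum}, Lemma~\ref{lem:obstruction} applies.
\end{proof}

Theorem~\ref{thm:UMD} needs a factorization of the triangular matrix with a precise constant. For Hilbert spaces, the logarithmic order goes back to Kwapie\'n and Pe{\l}czy\'nski \cite{KP}.

\begin{lemma}\label{lem:factor}
Let $1<p<\infty$ and $0<h<\hbar_p(\XX)$. There are $n\ge2$ and $z_1,\dots,z_n$ in the unit ball of $L_p(\XX)$ such that
\begin{equation}\label{eq:factor}
\Big|\sum_{j=1}^ic_j\Big|\le\frac{\log n}{\pi h}\Big\|\sum_{j=1}^nc_jz_j\Big\|,\qquad c\in\FF^n,\quad1\le i\le n.
\end{equation}
\end{lemma}

\begin{proof}
Put $Z=L_p(\XX)$. For an $n\times n$ matrix $M$, let $\gamma(M)$ be the infimum of $\max_i\|z_i^*\|\max_j\|z_j\|$ over all representations $M_{ij}=z_i^*(z_j)$ with $z_j\in Z$ and $z_i^*\in Z^*$. This is a norm, because $Z\oplus_pZ$ is isometric to $Z$. The identity matrix and the all-ones matrix have norm $1$.

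Choose $\psi\in C_c^\infty(\RR)\otimes\XX$ and $\phi\in C_c^\infty(\RR)\otimes\XX^*$, of norm one in $L_p$ and $L_{p'}$ respectively, with $h_1:=\langle H\psi,\phi\rangle>h$. The function $\xi(u)=\langle\psi(\cdot-u),\phi\rangle$ is smooth and compactly supported, and
\[
\int_0^\infty(\xi(u)-\xi(-u))\,\frac{du}u=\pi h_1.
\]
For $u\in\RR$ let $M_u$ be the matrix with entries
\[
\xi(u(i-j))=\langle\psi(\cdot+uj),\phi(\cdot+ui)\rangle,\qquad1\le i,j\le n.
\]
Then $\gamma(M_u)\le1$. The entries of $M_u-M_0$ are
\[
\langle\psi(\cdot+uj)-\psi,\phi(\cdot+ui)\rangle+\langle\psi,\phi(\cdot+ui)-\phi\rangle,
\]
so $\gamma(M_u-M_0)\le n|u|(\|\psi'\|_p+\|\phi'\|_{p'})$. Moreover, $M_u=M_{-u}$ for $u\ge u_0$, where $u_0\ge1$ does not depend on $n$. Since
\[
\pi h_1\big(\sgn(i-j)\big)_{i,j}=\int_0^{u_0}(M_u-M_{-u})\,\frac{du}u,
\]
splitting the integral at $1/n$ shows that $\gamma$ takes a value at most $2\log n+O(1)$ on this matrix. As $\mathbf 1_{j\le i}=\frac12(\sgn(i-j)+1+\mathbf 1_{i=j})$, we get
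\[
\gamma\big((\mathbf 1_{j\le i})_{i,j}\big)\le\frac{\log n}{\pi h_1}+O(1)<\frac{\log n}{\pi h}
\]
for large $n$. This gives \eqref{eq:factor}.
\end{proof}

In the next two proofs we write $c(I)=\sum_{j\in I}c_j$.

\begin{proof}[Proof of Theorem~\ref{thm:UMD}]
Put $Z=L_p(\XX)$. By Fubini's theorem $\hbar_p(Z)=\hbar_p(\XX)$, so Theorem~\ref{thm:main} gives $\rho_Z(\kappa)\le1+\frac\pi2\kappa\,\hbar_p(\XX)$.

For the converse, fix $0<h<\hbar_p(\XX)$ and take $z_1,\dots,z_n$ from Lemma~\ref{lem:factor}. Put $\gamma_0=(\log n)/(\pi h)$. By \eqref{eq:factor} these vectors are linearly independent, hence $R_0$-reflective for some $R_0$.

For $l\ge0$ let $\DD_l$ be the partition of $\NN$ into consecutive intervals of length $n^l$. If $l\ge1$ and $I\in\DD_l$ has children $I_1<\dots<I_n$ in $\DD_{l-1}$, put $z_I(c)=\sum_jc(I_j)z_j$. Given $0<\beta<1$, let $\vartheta=n^{-\beta}$ and
\[
\tn{c}=\Big(\sum_{l=1}^\infty\sum_{I\in\DD_l}\vartheta^{lp}\|z_I(c)\|^p\Big)^{1/p},\qquad c\in c_{00}.
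\]
This is a norm, and the unit vectors are bounded in it. By \eqref{eq:factor}, inequality \eqref{eq:sum} holds with $C=\gamma_0$ for $N=n^l$, $l\ge1$. Since $\ell_p(Z)$ is isometric to $Z$, the space $\ell_p\oplus_pY$ of Lemma~\ref{lem:lift} embeds isometrically in $Z$.

Fix $k$ and $c$, and let $I^l\in\DD_l$ be the interval that contains $k+1$. For any other $I\in\DD_l$ we have $z_I(\sigma_kc)=\pm z_I(c)$. Put $\zeta_l=\|z_{I^l}(c)\|$ and $\tau_l=c(I^l\cap[1,k])$. Then $\tau_0=0$, and $|\tau_l-\tau_{l-1}|\le\gamma_0\zeta_l$ by \eqref{eq:factor}.

Let $I$ be a child of $I^l$. The number $(\sigma_kc)(I)$ equals $c(I)$ if $I<I^{l-1}$, equals $-c(I)$ if $I>I^{l-1}$, and equals $2\tau_{l-1}-c(I)$ if $I=I^{l-1}$. Therefore $\|z_{I^l}(\sigma_kc)\|\le R_0\zeta_l+2|\tau_{l-1}|$, and
\[
\vartheta^l\|z_{I^l}(\sigma_kc)\|\le R_0\,\vartheta^l\zeta_l+2\gamma_0\sum_{m=1}^{l-1}\vartheta^{l-m}\,\vartheta^m\zeta_m.
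\]
By Young's inequality,
\[
\tn{\sigma_kc}\le\Big(R_0+\frac{2\gamma_0}{n^\beta-1}\Big)\tn{c}\le\Big(R_0+\frac2{\pi h\beta}\Big)\tn{c}.
\]
The constant $R_0$ does not depend on $\beta$. So Lemma~\ref{lem:lift} gives
\[
\rho_Z(\kappa)\ge\frac{\pi h}2(\kappa-R_0-K_p)
\]
for all large $\kappa$. Divide by $\kappa$, let $\kappa\to\infty$, and then let $h\to\hbar_p(\XX)$.
\end{proof}

Our last example is a Calder\'on product \cite{Cal} of two lattices over the dyadic tree. Calder\'on products were used to prescribe convexity and concavity by Pisier \cite{Pis79}, and superreflexive lattices without the UMD property were first built by Bourgain \cite{Bou}.

\begin{proof}[Proof of Theorem~\ref{thm:SR}(ii)]
Put $\theta=1/s+1/t\le1$ and $v=\theta s>1$. Now let $\DD_l$ be the partition of $\NN$ into consecutive intervals of length $2^l$, and let $\DD=\bigcup_{l\ge0}\DD_l$. Given an integer $m\ge2$, put $\vartheta=2^{-1/m}$. Let $E_0$ and $E_1$ be the Banach lattices of families $x=(x_I)_{I\in\DD}$ defined by the norms
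\[
\|x\|_{E_0}=\sup_{\mathcal A}\sum_{I\in\mathcal A}|x_I|,\qquad\|x\|_{E_1}=\Big(\sum_{l\ge0}\sum_{I\in\DD_l}\vartheta^{lv}|x_I|^v\Big)^{1/v},
\]
where $\mathcal A$ runs over the families of pairwise disjoint members of $\DD$. Let $E=E^{(m)}$ be the Banach lattice $E_0^{1-\theta}E_1^\theta$. Thus $\|x\|_E$ is the infimum of all $a>0$ such that $|x|\le a\,y^{1-\theta}z^\theta$ for some nonnegative $y$ and $z$ in the unit balls of $E_0$ and $E_1$. If $\theta=1$, then $E=E_1$.

The lattice $E$ is $t'$-convex and $s$-concave, with constants one. Indeed, suppose that $|x_i|\le a_iy_i^{1-\theta}z_i^\theta$, with $y_i$ and $z_i$ as above and $\sum a_i^{t'}=1$. Since $(1-\theta)t'+\theta t'/v=1$, H\"older's inequality gives
\[
\Big(\sum_i|x_i|^{t'}\Big)^{1/t'}\le\Big(\sum_ia_i^{t'}y_i\Big)^{1-\theta}\Big(\sum_ia_i^{t'}z_i^v\Big)^{\theta/v},
\]
and the right-hand side lies in the unit ball of $E$. Next, suppose that $(\sum|x_i|^s)^{1/s}\le a\,y^{1-\theta}z^\theta$. We can write $|x_i|=a\,y^{1-\theta}z_i^\theta$ with $\sum z_i^v\le z^v$. Hence $\sum\|x_i\|_E^s\le a^s\sum\|z_i\|_{E_1}^v\le a^s$.

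Since $t'\le2\le s$, the lattice
\[
\YY=\ell_2\oplus_2\Big(\bigoplus_{m\ge2}E^{(m)}\Big)_{\ell_2}
\]
is also $t'$-convex and $s$-concave with constants one. A real lattice with these properties has modulus of convexity of power type $s$ and modulus of smoothness of power type $t'$ \cite[Theorem 1.f.1]{LT}. Hence $\YY$ and $\YY^*$ have martingale cotypes $s$ and $t$; in the complex case, separate real and imaginary parts. Part (i), applied to the subspaces of $\YY$, gives $\rho_\YY(\kappa)\lesssim\kappa^{1/\theta}$.

For the reverse bound, fix $m$ and put $\tn{c}=\|(c(I))_{I\in\DD}\|_E$ for $c\in c_{00}$. The indicator of $\{I\in\DD:j\in I\}$ has norm $1$ in $E_0$ and norm $(1-\vartheta^v)^{-1/v}$ in $E_1$, so $\sup_j\tn{\ee_j}<\infty$. For $I\in\DD_l$ we have $|x_I|\le\vartheta^{-l\theta}\|x\|_E$. Thus \eqref{eq:sum} holds with $\beta=\theta/m$ for $N=2^l$.

Fix $k$, and call $I\in\DD$ \emph{split} if it contains both $k$ and $k+1$. Each $I\in\DD$ is partitioned by the family $\mathcal M(I)$ of its maximal dyadic subintervals that are not split. Define a positive operator $\Pi$ by
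\[
(\Pi x)_I=\sum_{I'\in\mathcal M(I)}x_{I'}.
\]
If $x_I=|c(I)|$ for all $I$, then $|(\sigma_kc)(I)|\le(\Pi x)_I$. Refining a disjoint family gives a disjoint family, so $\Pi$ is a contraction on $E_0$.

To estimate $\Pi$ on $E_1$, note that $(\Pi x)_I=x_I$ unless $I$ is split, and that each $\DD_l$ contains at most one split interval. Let $\zeta_j$ be the sum of $\vartheta^j|x_{I'}|$ over the two children $I'$ of the split interval in $\DD_{j+1}$, and let $\zeta_j=0$ if there is no such interval. Then $\|(\zeta_j)\|_v\le2\|x\|_{E_1}$. If $I\in\DD_l$ is split, every member of $\mathcal M(I)$ has a split parent, so
\[
\vartheta^l|(\Pi x)_I|\le\sum_{j<l}\vartheta^{l-j}\zeta_j.
\]
By Young's inequality, the norm of $\Pi$ on $E_1$ is at most $1+2/(2^{1/m}-1)\le4m$.

H\"older's inequality gives $\Pi(y^{1-\theta}z^\theta)\le(\Pi y)^{1-\theta}(\Pi z)^\theta$. Therefore $\tn{\sigma_kc}\le(4m)^\theta\tn{c}$. Lemma~\ref{lem:lift}, with $p=2$, now yields
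\[
\rho_\YY\big((4m)^\theta+K_2\big)\ge m/\theta,\qquad m\ge2.
\]
Since $\rho_\YY$ is nondecreasing and $\rho_\YY\ge1$, it follows that $\rho_\YY(\kappa)\gtrsim\kappa^{1/\theta}$.
\end{proof}

\section{Open problems}\label{sect:OP}\noindent
Theorems~\ref{thm:main} and \ref{thm:sharp} locate the critical index, but they do not say what happens at that index.

\begin{question}
Does \eqref{eq:E} hold when $\cot(\pi/2r)=\kappa[\XB]\,\hbar_p(\XX)$?
\end{question}

For a fixed $p\ne2$, Theorem~\ref{thm:sharp} shows that one of the two embeddings is optimal in $\ell_p$. The other one is shown to be optimal in $\ell_{p'}$.

\begin{question}
Let $1<p<2$ and $\kappa>1$. What is the infimum of all $r$ such that $\ell_p\emb d_{1,r}(\ww_l)$ for every basis $\XB$ of $\ell_p$ with $\kappa[\XB]\le\kappa$?
\end{question}

Theorem~\ref{thm:SR} is optimal over the class of spaces with given martingale cotypes. One would also like to have a counterpart of Theorem~\ref{thm:UMD} for each individual space.

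\begin{question}
Let $\XX$ be superreflexive but not UMD. Can the order of growth of $\rho_{L_2(\XX)}$ be recovered from the norms of the finite Hilbert transforms on $\ell_2^N(\XX)$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AA} F. Albiac and J. L. Ansorena, \emph{Lorentz spaces and embeddings induced by almost greedy bases in Banach spaces}, Constr. Approx. 43 (2016), 197--215.

\bibitem{AABW} F. Albiac, J. L. Ansorena, P. M. Bern\'a and P. Wojtaszczyk, \emph{Greedy approximation for biorthogonal systems in quasi-Banach spaces}, Dissertationes Math. 560 (2021), 1--88.

\bibitem{AAGHR} F. Albiac, J. L. Ansorena, G. Garrig\'os, E. Hern\'andez and M. Raja, \emph{Conditionality constants of quasi-greedy bases in super-reflexive Banach spaces}, Studia Math. 227 (2015), 133--140.

\bibitem{AAT} F. Albiac, J. L. Ansorena and V. Temlyakov, \emph{Twenty-five years of greedy bases}, arXiv:2405.20939.

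\bibitem{AAW} F. Albiac, J. L. Ansorena and P. Wojtaszczyk, \emph{Conditional quasi-greedy bases in non-superreflexive Banach spaces}, Constr. Approx. 49 (2019), 103--122.

\bibitem{Ans} J. L. Ansorena, \emph{Fourier coefficients of functions in power-weighted $L_2$-spaces and conditionality constants of bases in Banach spaces}, arXiv:2109.09643.

\bibitem{ABW} J. L. Ansorena, G. Bello and P. Wojtaszczyk, \emph{Lorentz spaces and embeddings induced by almost greedy bases in superreflexive Banach spaces}, arXiv:2105.09203.

\bibitem{Bou} J. Bourgain, \emph{Some remarks on Banach spaces in which martingale difference sequences are unconditional}, Ark. Mat. 21 (1983), 163--168.

\bibitem{Cal} A. P. Calder\'on, \emph{Intermediate spaces and interpolation, the complex method}, Studia Math. 24 (1964), 113--190.

\bibitem{DKK} S. J. Dilworth, N. J. Kalton and D. Kutzarova, \emph{On the existence of almost greedy bases in Banach spaces}, Studia Math. 159 (2003), 67--101.

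\bibitem{DKKT} S. J. Dilworth, N. J. Kalton, D. Kutzarova and V. N. Temlyakov, \emph{The thresholding greedy algorithm, greedy bases, and duality}, Constr. Approx. 19 (2003), 575--597.

\bibitem{GW} G. Garrig\'os and P. Wojtaszczyk, \emph{Conditional quasi-greedy bases in Hilbert and Banach spaces}, Indiana Univ. Math. J. 63 (2014), 1017--1036.

\bibitem{GG} V. I. Gurari\u{\i} and N. I. Gurari\u{\i}, \emph{Bases in uniformly convex and uniformly smooth Banach spaces}, Izv. Akad. Nauk SSSR Ser. Mat. 35 (1971), 210--215.

\bibitem{Hyt} T. Hyt\"onen, \emph{Singular integrals in uniformly convex spaces}, arXiv:2310.08926.

\bibitem{HNVW} T. Hyt\"onen, J. van Neerven, M. Veraar and L. Weis, \emph{Analysis in Banach spaces. Vol. I}, Springer, 2016.

\bibitem{James} R. C. James, \emph{Super-reflexive spaces with bases}, Pacific J. Math. 41 (1972), 409--419.

\bibitem{KP} S. Kwapie\'n and A. Pe{\l}czy\'nski, \emph{The main triangle projection in matrix spaces and its applications}, Studia Math. 34 (1970), 43--68.

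\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach spaces II}, Springer, 1979.

\bibitem{Pic} S. K. Pichorides, \emph{On the best values of the constants in the theorems of M.~Riesz, Zygmund and Kolmogorov}, Studia Math. 44 (1972), 165--179.

\bibitem{Pis75} G. Pisier, \emph{Martingales with values in uniformly convex spaces}, Israel J. Math. 20 (1975), 326--350.

\bibitem{Pis79} G. Pisier, \emph{Some applications of the complex interpolation method to Banach lattices}, J. Analyse Math. 35 (1979), 264--281.

\bibitem{Wen} J. Wenzel, \emph{Uniformly convex operators and martingale type}, arXiv:math/0202073.

\bibitem{Woj} P. Wojtaszczyk, \emph{Greedy algorithm for general biorthogonal systems}, J. Approx. Theory 107 (2000), 293--314.

\end{thebibliography}

\end{document}
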